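\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\cS}{\mathcal{S}_N}
\newcommand{\cE}{\mathcal{E}_N}
\newcommand{\cA}{\mathcal{A}_N}
\newcommand{\cD}{\mathcal{D}_N}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Sharp uniform-in-time propagation of chaos\\ for the unbiased exchange model}
\author{Claude}
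\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
In the unbiased exchange model, $N$ agents pass single dollars to one another at random. Cao and Jabin bounded the distance between the empirical wealth distribution and its mean-field limit, uniformly in time, by $C/\log N$ in squared $\ell^1$ norm and by $C\log\log N/\log N$ in relative entropy. We determine the exact order of both errors for every deterministic initial configuration, with constants depending only on the mean wealth, and for i.i.d.\ initial wealths of finite variance. Their suprema over time are comparable to those of an independent sample from the limit law. Under an exponential moment bound the orders are $1/N$ and $\log N/N$. Over all configurations the worst orders are $\log N/N$ and $N^{-1/2}$.
\end{abstract}

\noindent{\bf Key words: Econophysics, Agent-based model, Zero-range process, Propagation of chaos, Relative entropy}

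\section{Introduction}

\subsection{Background and main results}

The unbiased exchange model of Dragulescu and Yakovenko \cite{DY} describes $N\ge2$ agents who hold $S_1(t),\dots,S_N(t)\in\NN=\{0,1,\dots\}$ dollars. Each ordered pair $i\ne j$ carries a Poisson clock of rate $1/N$. When it rings,
\begin{equation}
(S_i,S_j)\longrightarrow(S_i-1,S_j+1)\qquad\text{provided } S_i\ge1 .
\end{equation}
This is also the zero-range process with unit rates on the complete graph. Let $q_n(t)=\#\{i:S_i(t)=n\}/N$. On bounded time intervals, $q(t)$ is approximated by the solution $p(t)$ of
\begin{equation}\label{eq:ode}
p_0'=p_1-rp_0,\qquad p_n'=p_{n+1}+rp_{n-1}-(1+r)p_n\quad(n\ge1),\qquad r=1-p_0,
\end{equation}
see \cite{Graham,MS,CM}. For $\mu>0$, the set $V_\mu$ of probability distributions on $\NN$ with mean $\mu$ is invariant under \eqref{eq:ode}. Every solution in $V_\mu$ converges to the geometric law $p_n^*=\mu^n/(1+\mu)^{n+1}$ \cite[Proposition 2]{MS}.

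Write $\KL(q\|p)=\sum_nq_n\log(q_n/p_n)$ and
\[
\cA=\sup_{t\ge0}\E\|q(t)-p(t)\|_{\ell^1}^2,\qquad \cD=\sup_{t\ge0}\E\,\KL(q(t)\|p(t)).
\]
The main theorem of Cao and Jabin \cite{CJ} states that
\begin{equation}\label{eq:CJ}
\cA\le\frac{C}{1+\log N},\qquad \cD\le C\,\frac{\log\log N}{1+\log N}.
\end{equation}
Its proof uses an exponential moment of the initial wealth and presupposes that $q(0)$ is close to $p(0)$. We know of no improvement of \eqref{eq:CJ}. Uniform estimates are available for the poor-biased model, in which agents give at a rate proportional to their wealth \cite{CC}, and finite-time estimates for a variant with bounded wealth \cite{CMG}. The general uniform-in-time theories of \cite{DT,CH} concern a compact or finite state space and use exponential stability of the limit. In the present model a rich agent keeps its fortune for a time proportional to that fortune, so there is no rate of relaxation uniform over $V_\mu$.

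We treat two kinds of initial data.
\begin{itemize}
\item[(D)] $S(0)$ is any deterministic configuration with $\sum_iS_i(0)=N\mu$, and $p(0)=q(0)$.
\item[(I)] The $S_i(0)$ are i.i.d.\ with law $p(0)\in V_\mu$ of finite variance $\sigma^2$.
\end{itemize}
Unless stated otherwise, the positive constants $c,C,N_0$ depend only on $\mu$ in case (D), and only on $\mu,\sigma$ in case (I). Define
\[
\cS(p)=\sum_{n\ge0}\min\Big\{p_n,\sqrt{p_n/N}\Big\},\qquad
\cE(p)=\sum_{n\ge0}p_n\log\Big(1+\frac1{Np_n}\Big).
\]
Note that $\cS(p)\ge N^{-1/2}$. If $p$ is not close to a point mass, these are the orders of the expected $\ell^1$ error and the expected relative entropy for $N$ independent samples from $p$; see \cite{BK} for the former. Our main result says that the interaction changes neither order.

\begin{theorem}\label{thm:main}
Assume {\rm(D)} or {\rm(I)}. For all $N\ge2$ and $t\ge0$,
\begin{align}
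\E\|q(t)-p(t)\|_{\ell^1}^2&\le C\,\cS(p(t))^2,\label{eq:up1}\\
\E\,\KL(q(t)\|p(t))&\le C\Big(\cE(p(t))+\frac{\log N}N\Big).\label{eq:up2}
\end{align}
Moreover, for $N\ge N_0$,
\begin{equation}\label{eq:two}
c\le\frac{\cA}{\sup_t\cS(p(t))^2}\le C,\qquad c\le\frac{\cD}{\sup_t\cE(p(t))}\le C .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rates}
Under {\rm(D)} or {\rm(I)} the following bounds hold, where $C$ may also depend on $\alpha,K,M$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Further assumption on $p(0)$ & $\cA\le$ & $\cD\le$\\\hline
none & $C\log N/N$ & $CN^{-1/2}$\\
$\sum_nn^\alpha p_n(0)\le M$, $\alpha>1$ & $C/N$ & $CN^{-\alpha/(1+\alpha)}$\\
$\sum_nK^np_n(0)\le M$, $K>1$ & $C/N$ & $C\log N/N$
\end{tabular}
\end{center}
All these orders are optimal. For $N\ge N_0$, every initial datum satisfies $\cA\ge c/N$ and $\cD\ge c\log N/N$. The other three orders are attained by deterministic configurations (in the second row, for $M$ large enough).

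For i.i.d.\ initial wealths with a fixed law in $V_\mu$, one has $\cA=O(1/N)$ if and only if that law has finite variance.
\end{corollary}

The last row is the setting of \eqref{eq:CJ}. The first row allows any concentration of wealth. Initial data other than (D) and (I) are discussed after Lemma \ref{lem:harris}.

\subsection{Ideas behind the proofs}

We compare $q(t)$ with $p(t)$ directly, without passing through the equilibrium. In terms of tail sums, their difference solves the forward equation of a Markov chain, forced by noise. The chain records the wealth of the agent who carries one additional dollar. It is the mean-field version of the second-class particle used in \cite{HS}. Since money is conserved, the forcing has small total mass, and Harris' theorem damps the rest.

Harris' theorem needs an exponential moment, which rich agents destroy. An agent who starts with $x_i$ dollars, however, is rich only for a time $O(x_i)$. The fraction of rich agents therefore has time integral $O(1)$, and Gronwall's lemma absorbs their effect. The separation of rich agents from the bulk and the underlying drift estimates are due to Merle and Salez \cite{MS} and Hermon and Salez \cite{HS}. The latter use a similar integrability to prove uniqueness of their hydrodynamic limit.

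Sections \ref{sec:ode} and \ref{sec:l1} carry out this plan. In Section \ref{sec:ent} we turn the resulting bound on $q_0-p_0$ into an exponential inequality. We then average it over a weighted family of test functions, as in the coding argument of Barron and Cover \cite{BC}. Section \ref{sec:low} contains the lower bounds and the proof of Corollary \ref{cor:rates}.

\section{Stability estimates for the limiting ODE system}\label{sec:ode}

Measures are row vectors, $\ip{\nu,f}=\sum_n\nu_nf(n)$, and $\hat\nu_n=\nu_{n-1}$ for $n\ge1$. Put $\nabla f(n)=f(n)-f(n-1)$ for $n\ge1$, $\nabla f(0)=0$, $\nabla^+f(n)=\nabla f(n+1)$, and
\[
L_\lambda f=\lambda\nabla^+f-\nabla f,\qquad \Gamma_\lambda f=\lambda(\nabla^+f)^2+(\nabla f)^2 .
\]
Let $X$ be the chain with generator $L_{r(t)}$. It has an up clock of rate $r(t)$ and a down clock of rate $1$, which is ignored at $0$. Its transition kernels $P_{s,t}$ satisfy $p(t)=p(s)P_{s,t}$.

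Let $A_t$ and $K_{s,t}$ be the generator and kernels on $\NN_+=\{1,2,\dots\}$ of the same chain killed at $0$. The survival probability $\kappa_{s,t}=K_{s,t}1$ is nondecreasing on $\NN_+$. We set $\kappa_{s,t}(0)=0$ and $\kappa^+_{s,t}(n)=\kappa_{s,t}(n+1)$. From $\nabla L_{r(t)}=A_t\nabla$ on $\NN_+$ we get
\begin{equation}\label{eq:grad}
\nabla P_{s,t}f=K_{s,t}\nabla f,\qquad |\nabla P_{s,t}f|\le\kappa_{s,t}\sup|\nabla f| .
\end{equation}
The tail sums $u_n=\sum_{k\ge n}p_k$, $n\ge1$, satisfy $u_1=r$ and
\begin{equation}\label{eq:tail}
u'=uA_t+u_1\delta_1 .
\end{equation}

\subsection{Upper and lower bounds on $r(t)$}

Let $G$ be the set of configurations $x$ with $\sum_ix_i\le2N\mu$. We also write $G$ for the event $S(0)\in G$. Then $\PP(G^c)=0$ in case (D) and $\PP(G^c)\le C/N$ in case (I). The subscript in $\PP_x,\E_x$ means $S(0)=x$.

\begin{lemma}\label{lem:empty}
There is $\eps=\eps(\mu)\in(0,1)$ such that, for $t\ge1$ and $x\in G$,
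\[
p_0(t)\ge\eps,\qquad \PP_x(q_0(t)\le\eps)\le\ee^{-\eps N}.
\]
\end{lemma}

\begin{proof}
The second bound is \cite[Lemma 1]{HS}. For the first, let $k=\lceil2\mu\rceil$. With probability at least $1/2$ we have $X_{t-1}\le k$. Independently, with probability at least $\ee^{-2}/k!$, the interval $[t-1,t]$ contains no up ring and $k$ down rings.
\end{proof}

Fix $\theta=\eps/(8(1+\mu))$, $\gamma=\eps\theta/4$ and $V(n)=\ee^{\theta n}$. A Taylor expansion gives
\begin{equation}\label{eq:drift}
L_\lambda V^k(n)\le\big(-2k\gamma+\one_{\lambda>1-\eps}\big)V^k(n),\qquad k=1,2,\quad n\ge1,\quad 0\le\lambda\le1 .
\end{equation}
Together with Lemma \ref{lem:empty}, this yields
\begin{equation}\label{eq:kappa}
\kappa_{s,t}\le C\ee^{-2\gamma(t-s)}V,\qquad P_{s,t}V\le C\big(1+\ee^{-2\gamma(t-s)}V\big).
\end{equation}

The rate $r(t)$ may be as small as $1/N$. To keep track of this we use the nondecreasing function
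\[
\varrho(t)=\sum_np_n(0)\min(n,1+t)\le\mu .
\]
We have $\varrho\ge1/N$ in case (D), and $\varrho\ge r(0)\ge\mu^2/(\mu^2+\sigma^2)$ in case (I).

\begin{lemma}\label{lem:rlow}
For all $t\ge0$, $r(t)\ge c\varrho(t)$. For $t\ge2$ and $n\ge0$,
\begin{equation}\label{eq:plow}
\log(1/p_n(t))\le C(1+n)\log(N+n).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:tail} is the forward equation of $X+1$. Hence
\[
r(t)=\sum_{n\ge1}u_n(0)P_{0,t}(n-1,0).
\]
We claim that $P_{0,t}(n,0)\ge c$ for $n\le\gamma t/\theta$. For $t\le1$ only $n=0$ occurs, and the claim is clear. For $t\ge1$, \eqref{eq:kappa} gives $P_{0,t-1}V(n)\le C$, and we argue as in Lemma \ref{lem:empty}. Since $u_n(0)$ is nonincreasing in $n$,
\[
r(t)\ge c\sum_{1\le n\le1+\gamma t/\theta}u_n(0)\ge c\varrho(t).
\]
In particular $r\ge c/N$. Starting from $0$ at time $t-1$ and making $n$ upward steps, we obtain $p_n(t)\ge\eps\ee^{-2}(c/N)^n/n!$ for $t\ge2$.
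\end{proof}

\subsection{Contraction for the linearized flow}

Let $\pi(t)$ be a measurable family of probability measures on $\NN_+$, and define
\[
yQ_t=yA_t+y_1\pi(t).
\]
This generates a Markov chain that moves as $X$ does and restarts from $\pi(t)$ on hitting $0$. Its kernels $T_{s,t}$ do not increase the $\ell^1$ norm. Put $\|y\|_V=\sum_n|y_n|V(n)$.

\begin{lemma}\label{lem:harris}
Suppose $\ip{\pi(t),V}\le b$ for all $t$. Then $\|yT_{s,t}\|_V\le C\|y\|_V$. If $\sum_ny_n=0$, then
\[
\|yT_{s,t}\|_V\le C\ee^{-c(t-s)}\|y\|_V .
\]
The constants depend only on $\mu$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:drift}, $Q_tV\le(-2\gamma+\one_{t<1})V+b$. This gives the first claim, and also $T_{s,s+1}V\le\ee^{-2\gamma}V+b$ for $s\ge1$. Moreover $T_{s,s+1}(n,1)\ge\ee^{-2}/(n-1)!$.

We use Harris' theorem in the form of \cite[Theorem 1.3]{HM}. Suppose a kernel satisfies $TV\le\lambda V+b$ with $\lambda<1$, and its rows have a common minorant of mass $\alpha>0$ on $\{V\le v\}$ for some $v>2b/(1-\lambda)$. Then it contracts measures of mass zero by a factor $\bar\alpha<1$ in the norm with weight $1+\beta V$. Here $\bar\alpha$ and $\beta>0$ depend only on $\lambda,b,v,\alpha$. All the kernels $T_{s,s+1}$ with $s\ge1$ therefore contract the same norm by the same factor, and we iterate.
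\end{proof}

\begin{remark}
If $p,\tilde p$ are two solutions of \eqref{eq:ode} with finite means, then $(u-\tilde u)'=(u-\tilde u)Q_t$, with $\pi(t)$ the shift of $\tilde p(t)$. So the Wasserstein distance $W_1(p,\tilde p)=\|u-\tilde u\|_{\ell^1}$ is nonincreasing, and $\|p(t)-\tilde p(t)\|_{\ell^1}\le2W_1(p(0),\tilde p(0))$. For any $p(0)\in V_\mu$ and any random configuration with total wealth $N\mu$, conditioning on $S(0)$ in Corollary \ref{cor:rates} thus gives
\[
\cA\le C\log N/N+8\,\E W_1(q(0),p(0))^2 .
\]

We can also take $\tilde p=p^*$. If $p(0)$ has an exponential moment, Lemma \ref{lem:harris} with $\theta$ small enough gives
\[
\KL(p(t)\|p^*)\le C\sum_n(1+n)|p_n(t)-p_n^*|\le C\ee^{-ct},
\]
with constants depending on that moment. This improves the rate $\ee^{-c\sqrt t}$ of \cite{CJ}. Graham \cite{Graham} proved exponential decay for $p(0)=\delta_\mu$.
\end{remark}

\section{Uniform-in-time propagation of chaos in $\ell^1$}\label{sec:l1}

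Put $r^N=1-q_0$ and $\Delta=r^N-r$. Agent $i$ gains a dollar at rate $b_i=r^N-N^{-1}\one_{S_i\ge1}$ and loses one at rate $(1-N^{-1})\one_{S_i\ge1}$. For a time-dependent function $f_s$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\dd\ip{q,f_s}=\ip{q,\partial_sf_s+L_{r^N}f_s}\,\dd s-\tfrac1N\ip{q,\one_{\NN_+}(\nabla^+f_s-\nabla f_s)}\,\dd s+\dd M_s .
\end{equation}
Each jump involves two agents, so the martingale satisfies
\begin{equation}\label{eq:qv}
\dd\ip{M}_s\le\tfrac2N\ip{q,\Gamma_{r^N}f_s}\,\dd s .
\end{equation}
In the next two subsections $x\in G$ is fixed, with $x=S(0)$ in case (D), and $\|\cdot\|_{L^2}$ refers to $\PP_x$. In both cases,
\begin{equation}\label{eq:rhox}
\frac1N+\frac1N\sum_i\min(x_i,1+t)\le C\varrho(t).
\end{equation}

\subsection{Propagating weighted exponential moments}

We discount agent $i$ until time $t_i=\theta x_i/\gamma$. Define $\omega_i(t)=\min\{1,\ee^{\gamma(t-t_i)}\}$ and
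\[
a(t)=\frac1N\sum_i(1-\omega_i(t)),\qquad Z_k(t)=\frac1N\sum_i\omega_i(t)^k\big(V^k(S_i(t))-1\big),\quad k=1,2 .
\]

\begin{lemma}\label{lem:mom}
There is $B=B(\mu)$ such that the following hold for all $t\ge0$.
\begin{itemize}
\item[(i)] $\int_0^ta(s)\,\dd s+\E_x[r^N(t)+Z_1(t)+Z_2(t)]\le C\varrho(t)$.
\item[(ii)] $\E_x(Z_1(t)-B)_+^2\le C\varrho(t)/N$.
\item[(iii)] If $t\ge t_i$, then $\E_xV(S_i(t))\le C$. If also $t\ge1$, then for $v\geq0$,
\[
\PP_x(S_i>0\text{ on }[t,t+v])\le C(\ee^{-2\gamma v}+\ee^{-\eps N/2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\int_0^ta\le N^{-1}\sum_i\min(t_i,t)$. The money held by initially empty agents is at most $\sum_i(x_i-S_i(t))_+$, whose mean is at most $\sum_i\min(x_i,t)$. By \eqref{eq:rhox}, both $\int_0^ta$ and $\E_xr^N(t)$ are at most $C\varrho(t)$.

Let $\chi(t)$ be the indicator of $\{t\ge1,\ q_0(t)\le\eps\}$. Since $S_i\le2N\mu$, Lemma \ref{lem:empty} and the choice of $\theta$ give
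\begin{equation}\label{eq:bad}
\E_x\big[\chi(t)\max_iV^2(S_i(t))\big]\le\ee^{-\eps N/2}.
\end{equation}
The $1/N$ correction to the rates of an agent lowers the drift of a convex function. Using \eqref{eq:drift} and $(\omega_i^k)'\le k\gamma\omega_i^k$, we obtain
\[
\dd Z_k\le\big[(-\gamma+\one_{t<1})Z_k+2r^N+\chi Z_k\big]\dd t+\dd M_k,\qquad Z_k(0)\le r^N(0),
\]
where $M_k$ is a martingale and $\dd\ip{M_1}\le CN^{-1}(Z_2+r^N)\,\dd t$. The integrating factor $I(s,t)=\exp\int_s^t(-\gamma+\one_{v<1})\,\dd v$ is deterministic and at most $\ee^{1-\gamma(t-s)}$. Thus
\[
Z_k(t)\le\ee\,r^N(0)+\int_0^tI(s,t)(2r^N+\chi Z_k)\,\dd s+\int_0^tI(s,t)\,\dd M_k .
\]
Taking expectations proves (i). For $k=1$, the terms containing $r^N$ sum to at most $B=\ee+2\ee/\gamma$. By (i) and \eqref{eq:bad}, the other two terms have $L^2$ norm at most $C\sqrt{\varrho(t)/N}$. This is (ii).

The same computation for the single term $\omega_i(V(S_i)-1)$ gives the first part of (iii). For the second, put $F(v)=\E_x[V(S_i(t+v));\,S_i>0\text{ on }[t,t+v]]$. Then $F(0)\le C$ and $F'\le-2\gamma F+\ee^{-\eps N/2}$, by \eqref{eq:drift} and \eqref{eq:bad}.
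\end{proof}

Split each agent into the portions $1-\omega_i$ and $\omega_i$. Use $\kappa\le1$ on the first and \eqref{eq:kappa} on the second. This gives, with $q,r^N,a,Z_1$ evaluated at time $s$,
\begin{align*}
\ip{q,\kappa^+_{s,t}}&\le a+C\ee^{-2\gamma(t-s)}(1+Z_1),\\
\ip{q,r^N\kappa_{s,t}^++\kappa_{s,t}}&\le2a+C\ee^{-2\gamma(t-s)}(r^N+Z_1).
\end{align*}
Lemma \ref{lem:mom} now yields
\begin{equation}\label{eq:memory}
\int_0^t\|\ip{q(s),\kappa^+_{s,t}}\|_{L^2}\,\dd s\le C,\qquad
\E_x\int_0^t\ip{q(s),r^N\kappa^+_{s,t}+\kappa_{s,t}}\,\dd s\le C\varrho(t).
\end{equation}

\subsection{Controlling the fraction of agents with money}

Let $\xi=q-p$ and $w_n=\sum_{k\ge n}\xi_k$ for $n\ge1$, so that $w_1=\Delta$. We measure the initial error by
\[
d=\sup_{k\ge1}\Big|\sum_{n\ge k}w_n(0)\Big|=\sup_{k\ge0}|\ip{\xi(0),(\cdot-k)_+}|,\qquad \eta=\frac1N+d^2 .
\]
Averaging over the initial configuration gives
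\begin{equation}\label{eq:eta}
\E\eta\le C/N .
\end{equation}
Indeed, $d=0$ in case (D). In case (I), symmetrization with independent signs $\epsilon_i$ gives $\E d^2\le4\E\sup_k|N^{-1}\sum_i\epsilon_i(x_i-k)_+|^2$. List the $x_i$ in decreasing order. Then $(x_i-k)_+$ is $x_i$ times a nonincreasing sequence in $[0,1]$. Summation by parts and Doob's inequality give $\E d^2\le16(\mu^2+\sigma^2)/N$.

Define
\[
y(t)=\int_0^t\Delta(s)\,\hat q(s)K_{s,t}\,\dd s .
\]
For a Lipschitz function $f$, apply \eqref{eq:dynkin} to $f_s=P_{s,t}f$ and use \eqref{eq:grad}. We get
\begin{equation}\label{eq:duhamel}
\ip{\xi(t),f}=\ip{\xi(0),f_0}+\ip{y(t),\nabla f}+M^f+\mathcal R^f,
\end{equation}
where $M^f$ is the terminal value of the martingale and
\[
|\mathcal R^f|\le\frac1N\int_0^t\ip{q,|\nabla f_s|+|\nabla^+f_s|}\,\dd s .
\]

\begin{proposition}\label{prop:key}
For $x\in G$ and $t\ge0$,
\[
\E_x\|y(t)\|_{\ell^1}^2+\E_x\Delta(t)^2\le C\eta\varrho(t).
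\]
\end{proposition}

\begin{proof}
Put $z=w-y$ and $\bar y=\sum_ny_n$. If $|\nabla f|\le1$, then \eqref{eq:grad}, \eqref{eq:qv} and \eqref{eq:memory} give
\[
\|M^f+\mathcal R^f\|_{L^2}\le C\sqrt{\varrho(t)/N}.
\]
Also $\ip{\xi(0),f_0}=\ip{w(0),\nabla f_0}$. We make two choices of $f$.

For $f=\one_{\NN_+}$, the function $f_0$ is nondecreasing with values in $[0,1]$. So $|\ip{w(0),\nabla f_0}|\le\sup_n|w_n(0)|\le2d$, and \eqref{eq:duhamel} bounds $z_1(t)$.

For $f(n)=n$, the function $\nabla f_0=\kappa_{0,t}$ is nondecreasing with values in $[0,1]$. So $|\ip{w(0),\nabla f_0}|\le d$. Conservation of money gives $|\ip{\xi(t),f}|=|\ip{\xi(0),f}|\le d$, and \eqref{eq:duhamel} bounds $\bar y(t)$.

Since $d=0$ in case (D) and $\varrho\ge c$ in case (I), we have shown that
\begin{equation}\label{eq:noise}
\|z_1(t)\|_{L^2}+\|\bar y(t)\|_{L^2}\le C\sqrt{\eta\varrho(t)} .
\end{equation}

The process $y$ solves $y'=yA_t+\Delta\hat q$ with $y(0)=0$, and $\Delta=y_1+z_1$. Summing over $n$ gives $\bar y(t)=\int_0^tz_1(s)\,\dd s$. Define the probability measures
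\[
\bar\pi=a\,\delta_1+\frac1N\sum_i\omega_i\,\delta_{S_i+1},\qquad
\pi=\begin{cases}\bar\pi&\text{if }Z_1\le B+1,\\ \delta_1&\text{otherwise.}\end{cases}
\]
Since $\ip{\bar\pi,V}=\ee^\theta(1+Z_1)$, they satisfy
\[
\ip{\pi,V}\le C,\qquad\|\bar\pi-\pi\|_V\le C(Z_1-B)_+,\qquad\|\hat q-\bar\pi\|_{\ell^1}\le2a .
\]
Lemma \ref{lem:harris} applies to each realization of $\pi$, with deterministic constants. We have
\[
y'=yQ_t+z_1\pi+\Delta(\bar\pi-\pi)+\Delta(\hat q-\bar\pi),
\]
and therefore
\[
y(t)=\bar y(t)\,\delta_1T_{0,t}+\int_0^t\Big[z_1(\pi-\delta_1T_{0,s})+\Delta(\bar\pi-\pi)+\Delta(\hat q-\bar\pi)\Big](s)\,T_{s,t}\,\dd s .
\]
The first two terms in the bracket have mass zero and decay by Lemma \ref{lem:harris}. For the third we use only the $\ell^1$ contraction. As $|\Delta|\le1$,
\begin{align*}
\|y(t)\|_{\ell^1}\le|\bar y(t)|&+C\int_0^t\ee^{-c(t-s)}\big(|z_1|+(Z_1-B)_+\big)\,\dd s\\
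&+2\int_0^ta\,\big(\|y\|_{\ell^1}+|z_1|\big)\,\dd s .
\end{align*}
Let $Y(t)$ be the $L^2$ norm of the left side. By \eqref{eq:noise} and Lemma \ref{lem:mom},
\[
Y(t)\le C\sqrt{\eta\varrho(t)}+2\int_0^ta(s)Y(s)\,\dd s .
\]
Since $\varrho$ is nondecreasing and $\int_0^\infty a\le C$, Gronwall's lemma gives $Y(t)\le C\sqrt{\eta\varrho(t)}$. The bound on $\Delta=y_1+z_1$ follows.
\end{proof}

\subsection{Proof of the $\ell^1$ bound}

Fix $t$ and let $\mathcal B=\{n:Np_n(t)\ge1\}$. Since $p(t)$ has mean $\mu$, we have $|\mathcal B|\le C\sqrt N$. Since $\xi$ has mass zero,
\begin{equation}\label{eq:split}
\|\xi(t)\|_{\ell^1}\le2\sum_{n\in\mathcal B}|\xi_n(t)|+2\sum_{n\notin\mathcal B}p_n(t).
\end{equation}
Apply \eqref{eq:duhamel} to $f=\one_{\{n\}}$, and write $f^n_s$, $M^n$, $\mathcal R^n$ for the corresponding objects. With $y_0=0$,
\[
\xi_n(t)=\ip{\xi(0),f_0^n}+(y_n-y_{n+1})(t)+M^n+\mathcal R^n .
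\]
The first term has second moment at most $p_n(t)/N$. By \eqref{eq:grad}, $\sum_n|\nabla f_s^n|\le2\kappa_{s,t}$. So Proposition \ref{prop:key}, \eqref{eq:memory} and \eqref{eq:eta} give
\[
\E\Big[\one_G\Big(\sum_n\big(|y_n-y_{n+1}|+|\mathcal R^n|\big)\Big)^2\Big]\le\frac CN .
\]

To bound $M^n$, set
\[
U_n=\int_0^t(|\Delta|+N^{-1})\ip{q,|\nabla f^n_s|+|\nabla^+f^n_s|}\,\dd s .
\]
The same estimates and the Cauchy--Schwarz inequality give $\sum_n\E[\one_GU_n]\le CN^{-1/2}$. We have $0\le f^n_s\le1$ and
\[
(\partial_s+L_{r^N})(f_s^n)^2=\Gamma_{r^N}f_s^n+2\Delta f_s^n\nabla^+f_s^n .
\]
Applying \eqref{eq:dynkin} to $(f_s^n)^2$ and then to $f_s^n$, we obtain
\[
\E_x\int_0^t\ip{q,\Gamma_{r^N}f_s^n}\,\dd s\le\E_xq_n(t)+2\E_xU_n\le\ip{q(0),f_0^n}+3\E_xU_n .
\]
As $\E q(0)=p(0)$, \eqref{eq:qv} yields $\E[\one_G(M^n)^2]\le2N^{-1}(p_n(t)+3\E[\one_GU_n])$. By the Minkowski and Cauchy--Schwarz inequalities,
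\[
\E\Big[\one_G\Big(\sum_{n\in\mathcal B}|\xi_n(t)|\Big)^2\Big]^{1/2}\le C\sum_{n\in\mathcal B}\sqrt{\frac{p_n(t)}N}+C\sqrt{\frac{|\mathcal B|}{N^{3/2}}}+\frac C{\sqrt N}\le C\cS(p(t)).
\]
The event $G^c$ contributes at most $4\PP(G^c)\le C/N$ to $\E\|\xi(t)\|^2_{\ell^1}$. Together with \eqref{eq:split}, this proves \eqref{eq:up1}.\qed

\section{Entropic propagation of chaos}\label{sec:ent}

Fix $t$. In this section $p,q$ without an argument are taken at time $t$. Put
\[
g_n=\log\Big(1+\frac1{Np_n}\Big),\qquad R=\lceil10\gamma^{-1}\log N\rceil,\qquad J(s)=\frac{\Delta(s)^2+N^{-2}}{r(s)} .
\]
Levels with $p_n=0$ exist only at $t=0$. They are then almost surely unoccupied, and we set all test functions equal to zero on them. We have $\cE(p)=\ip{p,g}$. By Proposition \ref{prop:key} and Lemma \ref{lem:rlow},
\begin{equation}\label{eq:J}
\E_xJ(s)\le C\eta\qquad(x\in G,\ s\ge0).
\end{equation}

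\subsection{An exponential supermartingale}

\begin{lemma}\label{lem:super}
Let $f$ be bounded, $\phi_s=P_{s,t}\ee^f$ and $I\subset\{1,\dots,N\}$. From any initial configuration,
\[
\exp\sum_{i\in I}\Big(\frac14\log\phi_s(S_i(s))-\int_0^sc_i(v)\,\dd v\Big),\qquad0\le s\le t,
\]
is a supermartingale with $c_i=J$. If $N^{-1}\le\ee^f\le4N$, this also holds with
\begin{equation}\label{eq:ci}
c_i(s)=\min\{J(s),\,4N^2\kappa^+_{s,t}(S_i(s))\}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in I$ put
\[
\alpha_i=\sqrt{\frac{\phi_s((S_i-1)_+)}{\phi_s(S_i)}}-1,\qquad\beta_i=\sqrt{\frac{\phi_s(S_i+1)}{\phi_s(S_i)}}-1,
\]
and put $\alpha_i=\beta_i=0$ for $i\notin I$. The drift of $\prod_{i\in I}\phi_s(S_i)^{1/4}$, divided by this product, is
\[
-\frac14\sum_i\big[r(\beta_i^2+2\beta_i)+\alpha_i^2+2\alpha_i\big]+\frac1N\sum_{i\ne j}\one_{S_i\ge1}\Big(\sqrt{(1+\alpha_i)(1+\beta_j)}-1\Big).
\]
The last parenthesis is at most $(\alpha_i+\beta_j)/2$. The whole expression is therefore at most
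\[
\sum_{i\in I}\Big[\frac{(b_i-r)\beta_i}2-\frac{r\beta_i^2}4-\frac{\alpha_i}{2N}-\frac{\alpha_i^2}4\Big].
\]
Each summand is at most $(b_i-r)^2/(4r)+1/(4N^2)\le J$. It is also at most $(|\alpha_i|+|\beta_i|)/2$. When $N^{-1}\le\ee^f\le4N$, \eqref{eq:grad} bounds this by $4N^2\kappa^+_{s,t}(S_i)$.
\end{proof}

In \eqref{eq:ci}, use the first bound when $s\le t_i$ or $s\ge t-R$. At other times use the second, together with \eqref{eq:kappa} and Lemma \ref{lem:mom}(iii). This gives
\begin{equation}\label{eq:cost}
\E_x\int_0^tc_i(s)\,\dd s\le C\eta\,(x_i+\log N)\qquad(x\in G).
\end{equation}

\subsection{Reduction to a linear statistic}

\begin{proposition}\label{prop:code}
We have
\[
\E[\one_G\KL(q\|p)]\le C\Big(\cE(p)+\E[\one_G\ip{q,g}]+\frac{\log N}N\Big).
\]
\end{proposition}

\begin{proof}
Put $k_n=Nq_n$, $m_n=Np_n$ and $h(k,m)=k\log(k/m)-k+m$. Then $N\KL(q\|p)=\sum_nh(k_n,m_n)$. Recall that
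\begin{equation}\label{eq:h}
(\sqrt k-\sqrt m)^2\le h(k,m)\le(k-m)^2/m .
\end{equation}
For each $n$ we list the permitted values of $\ee^{f(n)}$ and give them weights of total at most one.
\begin{itemize}
\item If $m_n\ge1$, the value $j^2/m_n$, for $1\le j\le\lceil\sqrt N\rceil$, has weight $\frac16(1+|j-\sqrt{m_n}|)^{-2}$.
\item If $m_n<1$, the value $1$ has weight $\ee^{-m_n}$, and the value $k\in\{2,\dots,N\}$ has weight $m_n2^{-k}$.
\end{itemize}
Consider the countable family of finitely supported $f$ taking permitted values. Let $\Pi(f)$ be the product of the weights. Then $\sum_f\Pi(f)\le1$, and $N^{-1}\le\ee^f\le4N$ throughout the family. Put
\[
\Lambda(f)=\sum_n\big[k_nf(n)-m_n(\ee^{f(n)}-1)\big],\qquad\mathcal C=\sum_i\int_0^tc_i(s)\,\dd s,
\]
with $c_i$ as in \eqref{eq:ci}. Note that $\mathcal C$ does not depend on $f$.

In both cases (D) and (I) the initial wealths are independent. Hence
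\[
\E\prod_i\phi_0(S_i(0))^{1/4}\le\prod_i\big(\E\phi_0(S_i(0))\big)^{1/4}\le\exp\big(\tfrac N4\ip{p,\ee^f-1}\big).
\]
By Lemma \ref{lem:super}, the variable $W=\sum_f\Pi(f)\ee^{\Lambda(f)/4-\mathcal C}$ satisfies $\E W\le1$. Since $\log W\le W$, every $f$ in the family satisfies
\begin{equation}\label{eq:mix}
\tfrac14\Lambda(f)+\log\Pi(f)\le W+\mathcal C .
\end{equation}

We now choose $f$ depending on $q$. If $m_n\ge1$, take $j=\max\{1,\lceil\sqrt{k_n}\rceil\}$. By \eqref{eq:h}, the $n$th term of $\Lambda(f)$ is
\[
h(k_n,m_n)-h(k_n,j^2)\ge h(k_n,m_n)-4 .
\]
The negative logarithm of the weight is at most
\[
\log6+2\log(2+|\sqrt{k_n}-\sqrt{m_n}|)\le C+\tfrac18h(k_n,m_n).
\]
If $m_n<1$, take $\ee^{f(n)}=\max\{1,k_n\}$. The $n$th term of $\Lambda(f)$ is then at least $h(k_n,m_n)-k_ng_n-m_n$. Since $g_n\ge\log2$, the negative logarithm of the weight is at most $m_n+2k_ng_n$. So \eqref{eq:mix} gives
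\[
\tfrac N8\KL(q\|p)\le W+\mathcal C+C\sum_n\big(\min\{1,m_n\}+k_ng_n\big).
\]
Finally, $\min\{1,m_n\}\le m_ng_n/\log2$, and $\E[\one_G\mathcal C]\le C\log N$ by \eqref{eq:cost} and \eqref{eq:eta}.
\end{proof}

\subsection{Proof of the entropy bound}

Take $I=\{i\}$ and $c_i=J$ in Lemma \ref{lem:super}. By Jensen's inequality, $\log\phi_s(S_i(s))-4\int_0^sJ$ is a supermartingale. For a stopping time $\tau$, it follows that
\begin{equation}\label{eq:one}
\E_x[f(S_i(t));\tau\le t]\le\E_x[P_{\tau,t}(\ee^f-1)(S_i(\tau));\tau\le t]+4\E_x\int_{\tau\wedge t}^tJ(s)\,\dd s .
\end{equation}
This extends to all $f\ge0$ by monotone convergence.

Write $g=g^{(1)}+g^{(2)}$, where $g^{(2)}_n=g_n$ if $n>R$ and $g_n\le4\log N$, and $g_n^{(2)}=0$ otherwise. Then
\begin{equation}\label{eq:g1}
\tfrac14\ip{p,g^{(1)}}\le\ip{p,\ee^{g^{(1)}/4}-1}\le C\log N/N .
\end{equation}
To see this, note that each $n\le R$ contributes at most $p_n(\ee^{g_n}-1)=1/N$. If $g_n>4\log N$, then $p_n\le2N^{-5}$ and the contribution is at most $N^{-1/4}p_n^{3/4}\le2N^{-4}$. This handles $n\le N^3$. For the remaining levels, H\"older's inequality gives $\sum_{n>N^3}p_n^{3/4}\le CN^{-3/2}$.

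\begin{lemma}\label{lem:linear}
We have $\E[\one_G\ip{q,g^{(1)}}]\le C\log N/N$. If $0\le\psi\le4\log N$ is deterministic and vanishes on $\{0,\dots,R\}$, then
\begin{equation}\label{eq:psi}
\tfrac12\ip{p,\psi}-C\frac{\log N}N\le\E[\one_G\ip{q,\psi}]\le2\ip{p,\psi}+C\frac{\log N}N .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in G$ and $i$, and take $f=g^{(1)}/4$ in \eqref{eq:one}. If $t\le t_i+R+1$, choose $\tau=0$. Otherwise let $\tau$ be the first time in $[t-R,\infty)$ at which $S_i=0$.

In the second case, on $\{\tau\le t\}$ we have $P_{\tau,t}(0,\cdot)\le p/\eps$, since $p=p(\tau)P_{\tau,t}$ and $p_0(\tau)\ge\eps$. Moreover $\PP_x(\tau>t)\le CN^{-10}$ by Lemma \ref{lem:mom}(iii), while $g(S_i(t))\le CN^2$ by \eqref{eq:plow}. In either case, \eqref{eq:J} gives
\[
\E_xf(S_i(t))\le P_{0,t}(\ee^f-1)(x_i)+\eps^{-1}\ip{p,\ee^f-1}+C\eta\,(x_i+\log N).
\]
Average over $i$ and over $x\in G$. The first claim follows from $\E q(0)=p(0)$, \eqref{eq:eta} and \eqref{eq:g1}.

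For the second claim, suppose first that $t\ge t_i$. By Lemma \ref{lem:mom}(iii) and \eqref{eq:kappa}, both $\E_x\psi(S_i(t))$ and $P_{0,t}\psi(x_i)$ are at most $CN^{-10}\log N$. If $t<t_i$, use \eqref{eq:one} with $\tau=0$ and $f=\pm\psi/(4\log N)$. For $0\le v\le1$ we have $\ee^v-1\le2v$ and $\ee^{-v}-1\le-v/2$. So in both cases
\[
\tfrac12P_{0,t}\psi(x_i)-C\eta(1+x_i)\log N\le\E_x\psi(S_i(t))\le2P_{0,t}\psi(x_i)+C\eta(1+x_i)\log N .
\]
Average as before. For the lower bound, use also $\PP(G^c)\sup\psi\le C\log N/N$.
\end{proof}

Proposition \ref{prop:code} and Lemma \ref{lem:linear} with $\psi=g^{(2)}$ bound $\E[\one_G\KL(q\|p)]$ by the right side of \eqref{eq:up2}. It remains to treat $G^c$ in case (I). Let $\bar x=N^{-1}\sum_iS_i(0)$, so that $\bar x>2\mu$ on $G^c$. If $t\ge2$, then \eqref{eq:plow} gives, on $G^c$,
\[
\KL(q\|p)\le\ip{q,\log(1/p)}\le C(1+\bar x)\log(N+N\bar x)\le C(\bar x-\mu)^2\log N .
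\]
The right side has mean at most $C\log N/N$.

If $t\le2$, we use $\KL(q\|p)\le\log N+\ip{q,g}\le5\log N+\ip{q,g^{(1)}}$. In case (I) we have $J\le C$. Thus \eqref{eq:one} with $\tau=0$ and \eqref{eq:g1} give
\[
\E[\one_{G^c}\ip{q,g^{(1)}}]\le4\ip{p,\ee^{g^{(1)}/4}-1}+C\PP(G^c)\le C\log N/N .
\]
This proves \eqref{eq:up2}.\qed

\section{Optimality and explicit rates}\label{sec:low}

By Fatou's lemma, $\sup_t\cE(p(t))\ge\cE(p^*)\ge c\log N/N$. The upper bounds in \eqref{eq:two} therefore follow from \eqref{eq:up1} and \eqref{eq:up2}. We turn to the lower bounds.

\subsection{Fluctuations at a single level}

Put $e_n(t)=\E|\xi_n(t)|$ and $\zeta(v)=\min\{v,\sqrt{v/N}\}$. The function $\zeta$ is $1$-Lipschitz.

\begin{lemma}\label{lem:level}
For $N\ge4$, $n\ge2$ and $t\ge0$,
\[
c\,\zeta(p_n(t))\le e_n(t)+e_n(t+1)+\int_t^{t+1}\sum_{|j|\le1}\Big[e_{n+j}+\Big(e_0+\frac1N\Big)p_{n+j}\Big](s)\,\dd s .
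\]
\end{lemma}

\begin{proof}
Let $M$ be the martingale part of $q_n$ on $[t,t+1]$, with $M_t=0$. The drift of $\xi_n$ is
\[
(\xi L_{r^N})_n+\Delta(p_{n-1}-p_n)-N^{-1}(q_{n-1}-2q_n+q_{n+1}).
\]
So $\E|M_{t+1}|$ is at most a constant times the right side of the claimed inequality.

Write $k_m=Nq_m$. The count $k_n$ changes when an agent at level $n$ gives to an agent not at level $n-1$. It also changes when both agents are at level $n-1$. These events have total rate
\[
\frac{k_n(N-1-k_{n-1})+k_{n-1}(k_{n-1}-1)}N\ge\frac{k_n}4,
\]
as one sees by distinguishing $k_{n-1}\le N/2$ from $k_{n-1}>N/2$.

Condition on $S(t)$ and let $k=k_n(t)\ge1$. Each jump changes $k_n$ by at most two. The jump rate thus stays above $k/8$ until $\lceil k/4\rceil$ jumps have occurred. With probability at least $c$, there are then at least $k/16$ jumps in $[t,t+1]$, so that the quadratic variation satisfies $[M]_{t+1}\ge k/(16N^2)$.

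Burkholder's weak-type inequality \cite[Theorem 3.1]{Burk}, applied along refining partitions, states that $\lambda\PP([M]_{t+1}^{1/2}>\lambda)\le3\E|M_{t+1}|$. Using it conditionally on $S(t)$, we obtain
\[
\E|M_{t+1}|\ge c\,\E\sqrt{q_n(t)/N}=c\,\E\zeta(q_n(t))\ge c\big(\zeta(p_n(t))-e_n(t)\big).\qedhere
\]
\end{proof}

Summing Lemma \ref{lem:level} over $n\ge2$ gives
\[
\cS(p(t))-2N^{-1/2}\le C(\sqrt{\cA}+N^{-1}).
\]
Taking $n=2$ and $t\to\infty$ gives $p_2^*N^{-1/2}\le C(\sqrt{\cA}+N^{-1})$. Hence $\cA\ge c/N$ for $N\ge N_0$, and the first lower bound in \eqref{eq:two} follows.

\subsection{The entropic lower bound}

{\it Step 1: counting regular levels.} Given $b\ge1$, call a level $n\ge2$ regular at time $t$ if $Np_n(t)\ge1/2$ and
\[
p_{n+j}(s)\le b\,p_n(t)\qquad\text{for }|j|\le1,\ t\le s\le t+1 .
\]
We claim that at most $C_b(N\cD+1)$ levels are regular at any given time.

Let $H_n(s)=\E h(q_n(s),p_n(s))$, so that $\sum_nH_n(s)\le\cD$. By \eqref{eq:h}, $e_n\le H_n+2\sqrt{p_nH_n}$. By Proposition \ref{prop:key}, $e_0\le CN^{-1/2}$. Put
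\[
H_n^*=H_n(t)+H_n(t+1)+\int_t^{t+1}\sum_{|j|\le1}H_{n+j}(s)\,\dd s .
\]
For a regular level, divide the inequality of Lemma \ref{lem:level} by $\sqrt{p_n(t)/N}$. This gives
\[
1\le C_b\Big(NH_n^*+\sqrt{NH_n^*}+\sqrt{p_n(t)}\Big).
\]
Thus $NH_n^*+p_n(t)\ge c_b$, and summing over regular levels proves the claim.

Since $p(t)\to p^*$, all levels $2\le n\le c\log N$ are regular at large times, with $b=2(1+\mu)/\mu$. Consequently
\begin{equation}\label{eq:Dlow}
\cD\ge c\log N/N\qquad(N\ge N_0).
\end{equation}

{\it Step 2: high levels are regular when $t\ge R$.} Let $U$ and $D$ count the up and down rings of $X$ in $[t-R,t]$, where $X_0$ has law $p(0)$. Put $\tilde X=X_{t-R}+U-D$. If $X$ avoids $0$ in this interval, then $\tilde X=X_t$. Otherwise $\tilde X\le X_t\le U$. For $n>2R$ it follows that
\[
|\PP(\tilde X=n)-p_n(t)|\le\PP(U>2R)\le N^{-2}.
\]
The variable $D$ is Poisson with mean $R$ and is independent of $X_{t-R}+U$. It lies in $[R/2,2R]$ except with probability $N^{-2}$, and $\PP(D=j)\le3\PP(D=j\pm1)$ for $j$ in this range. Hence
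\[
p_{n\pm1}(t)\le3p_n(t)+5N^{-2}\qquad(t\ge R,\ n>2R+1).
\]
By \eqref{eq:ode}, $p_n'\le6p_n+10N^{-2}$ in the same range. So every $n>2R+1$ with $Np_n(t)\ge1/2$ is regular, with an absolute constant $b$. Since $p_ng_n\le1/N$, Step 1 and \eqref{eq:Dlow} give
\[
\sum_{n:\,Np_n(t)\ge1/2}p_n(t)g_n\le C\cD\qquad(t\ge R).
\]

{\it Step 3: sparse levels.} For $m<1/2$ and $k\in\NN$ we have $h(k,m)\ge ck\log(1+1/m)$. Hence $\psi_n=g_n^{(2)}\one_{Np_n(t)<1/2}$ satisfies $\E\ip{q(t),\psi}\le C\cD$. By \eqref{eq:psi}, \eqref{eq:g1} and \eqref{eq:Dlow},
\[
\ip{p(t),\psi+g^{(1)}}\le C\cD .
\]
Together with Step 2, this proves $\cE(p(t))\le C\cD$ for $t\ge R$.

{\it Step 4: early times.} The function $\varphi(v)=v\log(1+1/(Nv))$ is concave with values in $[0,1/N]$. By \eqref{eq:ode} and concavity, for $t>0$ and $m\ge1$,
\[
\frac{\dd}{\dd t}\sum_{n=1}^m\varphi(p_n)\ge\sum_{n=1}^m\Big[\varphi(p_{n+1})-\varphi(p_n)+r\big(\varphi(p_{n-1})-\varphi(p_n)\big)\Big]\ge-\frac2N .
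\]
So $\cE(p(t))\le\cE(p(t+R))+(2R+1)/N\le C\cD$ for every $t\ge0$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:rates}}

{\it Upper bounds.} Let $X^0$ be the chain started from $0$ and driven by the clocks of $X$. Then $X_t\le X_0+X_t^0$, and $\sup_t\E V(X^0_t)\le C$ by \eqref{eq:kappa}. Polynomial moment bounds on $p(0)$ therefore hold uniformly in time. So do exponential ones, with a possibly smaller base.

By the Cauchy--Schwarz inequality, every $p\in V_\mu$ satisfies
\[
\cS(p)\le N^{-1/2}\sum_{n\le N}\sqrt{p_n}+\frac\mu N\le C\sqrt{\frac{\log N}N}.
\]
A bounded moment of order $\alpha>1$ gives $\sum_n\sqrt{p_n}\le C$, and hence $\cS(p)\le CN^{-1/2}$.

For the entropy, $\log(1+v)\le\min\{v,4v^{1/4}\}$ gives, for every $m\ge1$,
\[
\cE(p)\le\frac{m+1}N+4N^{-1/4}\sum_{n>m}p_n^{3/4}.
\]
With a bounded moment of order $\alpha\ge1$, H\"older's inequality bounds the last sum by $Cm^{(1-3\alpha)/4}$, and we take $m=N^{1/(1+\alpha)}$. With a bounded exponential moment, we take $m=C\log N$. Theorem \ref{thm:main} now gives the table.

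{\it Sharpness.} The bounds $\cA\ge c/N$ and $\cD\ge c\log N/N$ were proved above. For the other orders, by \eqref{eq:two} it suffices to evaluate $\cS$ and $\cE$ at time zero. In both examples $N$ is large, and the remaining money is spread as evenly as possible among the remaining agents.

First place $\lfloor\mu N/(n^2\log N)\rfloor$ agents at each level $2\le n\le N^{1/3}$. They hold at most $N\mu/3$ dollars, and $\cS(q(0))\ge c\sqrt{\log N/N}$.

Next, for $\alpha\ge1$, place one agent at each level $1,\dots,m$, where $m=\lfloor\min(1,\sqrt\mu)N^{1/(1+\alpha)}\rfloor$. The moment of order $\alpha$ is bounded in terms of $\mu$ and $\alpha$. Each occupied level contributes at least $(\log2)/N$ to $\cE(q(0))$, so $\cE(q(0))\ge cN^{-\alpha/(1+\alpha)}$.

{\it The variance condition.} For i.i.d.\ data, sufficiency is the case $\alpha=2$. Conversely, given $\bar x$, the law of $S(t)$ converges to the uniform law on configurations with total $N\bar x$. Under that law the mean of $q_0$ is $(N-1)/(N-1+N\bar x)$. By the Jensen inequality and Fatou's lemma,
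\[
\cA\ge\E\Big(\frac{N-1}{N-1+N\bar x}-\frac1{1+\mu}\Big)^2 .
\]
If $\cA=O(1/N)$, then $\sqrt N(\bar x-\mu)$ is tight. By the classical converse of the central limit theorem, this forces finite variance.\qed

\begin{remark}
Suppose that a single agent starts with all the money. Then $p(t)=(1-N^{-1})\nu+N^{-1}\nu'$, where $\nu=P_{0,t}(0,\cdot)$ has a bounded exponential moment and $\nu'$ has mean at most $N\mu$. Both $\cS$ and $\cE$ are subadditive. Moreover $\cS(\nu'/N)\le1/N$, and $\cE(\nu'/N)\le C\log N/N$ because $\nu'$ has Shannon entropy at most $C\log N$. This configuration thus achieves the best possible orders $1/N$ and $\log N/N$, although it takes a time of order $N$ to reach equilibrium \cite{MS}.
\end{remark}

\section{Conclusion}

We have determined the order of the uniform-in-time mean-field error for the unbiased exchange model, in $\ell^1$ and in relative entropy. For every deterministic initial configuration, and for i.i.d.\ data of finite variance, it is the order given by independent sampling. The lower bounds concern the supremum over time and are not claimed at each fixed time. We have not optimized the dependence of the constants on $\mu$. In particular, our proof does not decide whether Theorem \ref{thm:main} holds with constants that stay bounded as $\mu\to\infty$, the regime in which the rescaled equilibrium becomes the exponential Boltzmann--Gibbs law.

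\end{document}
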